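\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Exponential ergodicity through blow-ups for a population of excitatory integrate-and-fire neurons with common noise}
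\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean-field equation for an excitatory network of noisy leaky integrate-and-fire neurons with instantaneous spike transmission and a common noise. Its solutions can blow up, in the sense that a macroscopic fraction of the neurons fires at once, and they are continued by the physical jump condition. For every coupling strength $\alpha\in(0,1)$ and every positive intensity of the common noise, we prove that the membrane potential distribution is a Markov process with a unique invariant measure, which is approached exponentially fast from any initial state. This covers parameters for which, as we show, blow-ups recur forever. In particular, the long-run firing rate exists and does not depend on the initial state. The feedback is too singular to be removed by a change of measure. We remove it approximately and prove, by monotonicity and a maximal inequality across Brownian scales, that the error made at the blow-ups is forgotten.
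\end{abstract}

\section{Introduction}

The collective activity of a large network of spiking neurons is commonly described through the distribution of its membrane potentials \cite{BH,OBH}. In the basic excitatory model, the potential of the $i$-th of $N$ neurons obeys
\begin{equation}\label{eq:finite}
\mathrm{d}X^i_t=(b-\lambda X^i_t)\dd t+\sigma\dd B^i_t+\sigma_0\dd W_t+\frac{\alpha}{N}\sum_{j=1}^N\mathrm{d}J^j_t-\mathrm{d}J^i_t .
\end{equation}
Here $J^i$ counts spikes. A neuron fires when it passes the threshold $1$, its potential is then lowered by $1$, and every neuron immediately receives a kick $\alpha/N$. The Brownian motions $B^i$ are private, while $W$ is an input shared by the population. The associated mean-field equation is
\begin{equation}\label{eq:mkv}
X_t=X_0+\int_0^t(b-\lambda X_s)\dd s+\sigma B_t+\sigma_0W_t+\alpha F_t-J_t ,
\end{equation}
where the mean cumulative spike count $F_t$ is the expectation of $J_t$ given the common randomness. Formally, the conditional law $\nu_t$ of $X_t$ solves the stochastic Fokker--Planck equation
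\[
\mathrm{d}\nu_t=\Bigl(\tfrac{\sigma^2+\sigma_0^2}{2}\partial_{xx}\nu_t-\partial_x\bigl((b-\lambda x)\nu_t\bigr)\Bigr)\mathrm{d}t-\partial_x\nu_t\,(\sigma_0\dd W_t+\alpha\dd F_t)+\delta_0\dd F_t
\]
on $(-\infty,1)$, with absorption at $1$. The excitation can make $F$ jump. Such a blow-up is a synchronization event, and our aim is to understand what the network does over long times when these events are allowed to occur.

\subsection{Blow-ups and existing literature}

For $\sigma_0=0$, C\'aceres, Carrillo and Perthame \cite{CCP} showed that classical solutions may break down for any $\alpha>0$. Delarue, Inglis, Rubenthaler and Tanr\'e gave conditions excluding this in \cite{DIRT1}. In \cite{DIRT2} they constructed, for all $\alpha\in(0,1)$, \emph{physical} solutions that continue past blow-ups and arise as limit points of \eqref{eq:finite}. They singled out the long-time behaviour of synchronization events as a fundamental question for which their framework was intended, and they left uniqueness open. Another construction after blow-up is given in \cite{DPSZ}.

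The convergence results that we know of all concern solutions without blow-ups. Weak coupling is treated in \cite{CPSS}, and local stability for general coupling in \cite{CCR}. The recent preprint \cite{Flux} obtains global convergence in an excitatory range of parameters, under a condition on the initial state that prevents cascades. Solutions with infinitely many blow-ups have been constructed for a different, Poissonian, model in \cite{ST}. When particles are killed instead of reset, one obtains the supercooled Stefan problem. See \cite{DNS,CRS,Stab} for its uniqueness, minimality and stability theory, and \cite{LS1,LS2,HPRRS} for versions with common noise.

\subsection{Common noise and ergodicity}

Our starting point is the work of Hambly, Petronilia, Reisinger and S{\o}jmark \cite{HPRS}, who gave a rigorous mean-field theory for integrate-and-fire networks with common noise. They prove convergence and well-posedness on finite time intervals, for general coefficients and with refractory periods. In their model the spikes are transmitted gradually through a kernel, which rules out blow-ups. We return to instantaneous transmission and pass to the infinite horizon.

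That a common noise can make a mean-field equation ergodic has been shown for some equations with regular interactions. Maillet \cite{Mai} and Delarue, Maillet and Tanr\'e \cite{DMT} treat an additive noise under structural conditions on the interaction, and Gess, Gvalani and Martini \cite{GGM} treat transport noise. The basic obstacle is that the state is infinite-dimensional, whereas the noise in \eqref{eq:mkv} is a single Brownian motion.

\subsection{Key contributions and overview of our approach}

We prove that \eqref{eq:mkv} is exponentially ergodic for all $\alpha\in(0,1)$, $b\in\R$ and $\lambda,\sigma,\sigma_0>0$. Nothing is assumed about the number or the structure of the blow-ups. To our knowledge, this is the first result on convergence to equilibrium through blow-ups for this equation, with or without common noise. We do not treat refractory periods or gap junctions, we work with weak solutions, and we do not study the limit $N\to\infty$.

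The general scheme is that of generalized couplings and the weak Harris theorem \cite{HMS,BKS}. Two populations that receive the same total input $\sigma_0W+\alpha F$ forget their initial states. If $F$ had a bounded derivative, we could equalize the inputs by adding a drift to $W$. This is impossible when $F$ jumps. We therefore cancel only a delayed interpolation of the difference in feedback. For two states at distance $\delta$, the remaining error is small compared with $\delta$, except in short windows around the large jumps of $F$, where it is of order $\delta$. These are exactly the times at which the system is most sensitive.

The main step is to show that perturbations in such windows have a negligible effect. After a change of variables, $F$ is a monotone function of a path whose law is equivalent to Wiener measure. If the common noise rises steeply just after a window of length $h$, then the neurons near the threshold fire regardless of what happened in the window. This erases perturbations of size $\sqrt h$. The Hardy--Littlewood maximal inequality transfers the estimate to arbitrarily small perturbations, and such a rise occurs at many scales after each jump.

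Some ingredients are borrowed. The lifted potential $X+J$ comes from \cite{DIRT1,DIRT2}, and minimal solutions from \cite{CRS}. Deducing uniqueness from an order relation and Girsanov's theorem is a classical device, see for example \cite{GP}. Lemma~\ref{lem:ordered} uses a version of the sticky coupling of \cite{EZ}, and Proposition~\ref{prop:blowup} adapts the exponential moment argument of \cite{CCP}.

\section{Main results}

\subsection{Assumptions and Notation}

Throughout, we fix $\alpha\in(0,1)$, $b\in\R$ and $\lambda,\sigma,\sigma_0>0$, and all constants may depend on them. Let $\cP$ be the set of probability measures $\nu$ on $(-\infty,1]$ with $m(\nu):=\langle\nu,|x|\rangle<\infty$, equipped with the Wasserstein distance $\mathcal W_1$. We use left-continuous versions of all processes, so at a blow-up time $\nu_t$ is the state just before the jump.

\begin{definition}
A \emph{solution} from $\nu\in\cP$ consists of a filtered probability space, a Brownian motion $W$, and an adapted, non-decreasing, left-continuous process $F$ with $F_0=0$, such that the following holds. Let $X_0\sim\nu$ and a Brownian motion $B$ be independent of each other and of $(W,F)$. Let $(X,J)$ solve \eqref{eq:mkv} with the least $J$ for which
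\[
J_t=\#\{n\ge1: X_s+J_s>n\text{ for some }s<t\}.
\]
Then $F_t=\E[J_t\,|\,W,F]$. We set $\nu_t=\operatorname{Law}(X_t\,|\,W,F)$. The solution is \emph{physical} if, almost surely, for every $t\ge0$,
\begin{equation}\label{eq:phys}
\nu_t([1-\alpha y,1])\ge y\qquad\text{for all }0\le y<F_{t+}-F_t .
\end{equation}
\end{definition}

Condition \eqref{eq:phys} says that a cascade must be sustained by the neurons that have already fired in it. It is the form of the physical jump condition used as a criterion in \cite[Section 2.3]{DIRT2}.

We write $\|z\|_t=\sup_{s\le t}|z_s|$, and $\pi+u$ for the translate of a measure $\pi$ by $u\in\R$. For probability measures on $\R$ with finite first moments, let
\[
\sD(\pi,\pi')=\sup_A|\pi(A)-\pi'(A)|+\mathcal W_1(\pi,\pi'),\qquad
\varrho(\nu,\nu')=\min_{u\in\R}\bigl\{|u|+\sD(\nu,\nu'-u)\bigr\}.
\]
Thus $\sD$ is the optimal transport cost for $\mathsf c(y,y')=\ind_{y\ne y'}+|y-y'|$. The metric $\varrho$ dominates $\mathcal W_1$ and is lower semicontinuous with respect to it, and the minimizer $u$ can be chosen measurably.

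We use three classical facts. First, Girsanov's theorem applies to adapted drifts that grow at most linearly in the running supremum of the Brownian motion \cite[Corollary 3.5.16]{KS}. Secondly, if $\Xi$ is a measurable functional of polynomial growth of a Brownian path $\beta$, and $f$ belongs to the Cameron--Martin space $H$, then differentiating the Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
\bigl|\E[\Xi(\beta+\zeta f)-\Xi(\beta)]\bigr|\le|\zeta|\,\|f\|_H\sup_{|y|\le|\zeta|}\|\Xi(\beta+yf)\|_{L^2}.
\end{equation}
Thirdly, for non-decreasing $\varphi:\R\to\R$, the Hardy--Littlewood inequality gives
\begin{equation}\label{eq:HL}
\operatorname{Leb}\Bigl\{y\in[y_1,y_2]:\sup_{0<\delta\le r}\frac{\varphi(y+\delta)-\varphi(y-\delta)}{\delta}>\eps\Bigr\}\le\frac{C}{\eps}\bigl(\varphi(y_2+r)-\varphi(y_1-r)\bigr).
\end{equation}

\subsection{The Long-Time Behaviour of the Membrane Potential Distribution}

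The first result identifies the process to be studied. Its support condition is the one imposed in \cite{DIRT2}.

\begin{theorem}[Well-posedness]\label{thm:wp}
There is a time-homogeneous Markov family $(\bP_\nu)_{\nu\in\cP}$ such that, under $\bP_\nu$, the process $(\nu_t)_{t\ge0}$ comes from a physical solution from $\nu$. If $\nu$ is supported in $(-\infty,1-\eps_0]$ for some $\eps_0>0$, then every physical solution from $\nu$ has this law.
\end{theorem}

Our main result is the following.

\begin{theorem}[Exponential ergodicity]\label{thm:main}
This Markov process has exactly one invariant probability measure $\mu$ on $\cP$, and $\int m\dd\mu<\infty$. There are $C,c>0$ such that
\[
\Bigl|\E_\nu[\phi(\nu_t)]-\int\phi\dd\mu\Bigr|\le C\sqrt{1+m(\nu)}\;e^{-ct}
\]
for all $\nu\in\cP$, all $t\ge0$, and all $\phi:\cP\to[-1,1]$ that are $1$-Lipschitz for $\mathcal W_1$.
\end{theorem}

Although $F$ need not be continuous, there is consequently a well-defined long-run firing rate.

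\begin{corollary}[Time averages]\label{cor:lln}
For every $\nu\in\cP$ and every $\phi$ as above, it holds $\bP_\nu$-almost surely that
\[
\frac1t\int_0^t\phi(\nu_s)\dd s\to\int\phi\dd\mu
\qquad\text{and}\qquad
\frac{F_t}{t}\to\frac{1}{1-\alpha}\Bigl(b-\lambda\int\langle\nu',x\rangle\,\mu(\mathrm d\nu')\Bigr).
\]
\end{corollary}

Finally, the stationary regime does contain synchronization events when the private noise is not too strong.

\begin{proposition}[Recurrent blow-ups]\label{prop:blowup}
Suppose that $\sigma^2\le\lambda\alpha^2/8$. Then, for every $\nu\in\cP$, the process $F$ has jumps at arbitrarily large times, $\bP_\nu$-almost surely. Under $\bP_\mu$, and for all small $\eta>0$, the number of jumps of size at least $\eta$ in $[0,t]$, divided by $t$, converges almost surely to a positive constant.
\end{proposition}

\subsection{Overview of the rest of the paper}

Section~\ref{sec:single} studies one neuron with a prescribed input. Section~\ref{sec:mono} introduces the monotone formulation and proves Theorem~\ref{thm:wp}. Section~\ref{sec:sens} contains the key estimate on perturbations near a blow-up. Section~\ref{sec:erg} constructs the coupling and proves the remaining results.

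\section{Properties of a Single Neuron}\label{sec:single}

\subsection{Monotonicity and the Flow Property}

An \emph{input} is a locally bounded Borel function on $[0,\infty)$. Put $k(t)=e^{-\lambda t}$, let $*$ denote convolution on $[0,\infty)$, and set
\[
\cN[z]_t=\#\{n\ge1:\textstyle\sup_{s<t}z_s>n\}.
\]
The map $\cN$ is monotone and continuous along increasing sequences. Hence iteration from $0$ produces the least solution $J=\cJ[z]$ of $J=\cN[z+\lambda k*J]$. It is non-decreasing and left-continuous in $t$, and $J_t$ depends only on $z|_{[0,t)}$. The map $\cJ$ is again monotone and continuous along increasing sequences. Moreover, $\cJ[z]\le\bar J$ on $[0,t]$ for every \emph{supersolution}, that is, whenever $\bar J\ge\cN[z+\lambda k*\bar J]$ on $[0,t]$. We write
\[
H_t=J_t-\lambda(k*J)_t=\int_{[0,t)}e^{-\lambda(t-s)}\dd J_s .
\]

\begin{lemma}[The spike map]\label{lem:spike}
For $J=\cJ[z]$, the following hold.
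\begin{enumerate}
\item[(i)] $J_t\le\sup_{s<t}z_s^++\lambda\int_0^tJ_s\dd s$, and so $J_t\le e^{\lambda t}\sup_{s<t}z_s^+$.
\item[(ii)] $H_t\le\sup_{s<t}e^{-\lambda(t-s)}z_s^+$.
\item[(iii)] $\cJ[z+nk]\le J+n$ for every integer $n\ge0$.
\item[(iv)] $J_{t+s}=J_t+\cJ[z_{t+\cdot}-H_tk]_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for each iterate, by Gr\"onwall's inequality. For (ii), let $J_t=n\ge1$ and choose $s<t$ with $z_s+\lambda(k*J)_s>n$. Then $J=n$ on $(s,t]$, so $H_t=e^{-\lambda(t-s)}(n-\lambda(k*J)_s)\le e^{-\lambda(t-s)}z_s$. For (iii), the identity $k+\lambda k*1=1$ shows that $J+n$ is a supersolution. For (iv), set $\tilde J=J_{t+\cdot}-J_t$ and note that $\lambda(k*J)_{t+s}=J_t-H_tk(s)+\lambda(k*\tilde J)_s$. Comparison with supersolutions then gives both inequalities.
\end{proof}

Let $\xi$ solve $\mathrm d\xi=(b-\lambda\xi)\dd t+\sigma\dd B$ with $\xi_0\sim\pi$. Given an input $U$, put $J=\cJ[U+\xi]$ and
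\[
\Gamma_\pi[U]_t=\E J_t,\qquad \Pi^\pi_t[U]=\operatorname{Law}(\xi_t-H_t).
\]
If $U$ solves $\mathrm dU=-\lambda U\dd t+\sigma_0\dd W+\alpha\dd F$, then $X=U+\xi-H$ is the potential in \eqref{eq:mkv}, and $X+J=U+\xi+\lambda k*J$. By (iv), with $\pi_t=\Pi^\pi_t[U]$,
\begin{equation}\label{eq:flow}
\Gamma_\pi[U]_{t+s}=\Gamma_\pi[U]_t+\Gamma_{\pi_t}[U_{t+\cdot}]_s,\qquad \Pi^\pi_{t+s}[U]=\Pi^{\pi_t}_s[U_{t+\cdot}].
\end{equation}

Drive two neurons by the same $U$ and $B$, from $y<y'$, and let $n=\lceil y'-y\rceil$. By (iii), their counts satisfy $0\le J'-J\le n$. Their values of $\xi-H$ differ by $(y'-y)k+\lambda k*(J'-J)-(J'-J)$, which lies in $[-n,n]$. Hence, for all $U$ and $t$,
\begin{equation}\label{eq:init}
|\Gamma_\pi[U]_t-\Gamma_{\pi'}[U]_t|\le\sD(\pi,\pi'),\qquad \sD(\Pi^\pi_t[U],\Pi^{\pi'}_t[U])\le2\sD(\pi,\pi').
\end{equation}

\subsection{Dependence on the Input}

In the rest of this section, $\pi$ is supported in $(-\infty,2]$, and no constant depends on $\pi$.

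\begin{lemma}[Ordered inputs]\label{lem:ordered}
Let $U^-\le U^+$ on $[0,T]$ and $\Delta=\Gamma_\pi[U^+]-\Gamma_\pi[U^-]$. Then
\[
\sD(\Pi^\pi_T[U^+],\Pi^\pi_T[U^-])\le C_T\Bigl(\Delta_T+\int_0^T\frac{\Delta_s}{\sqrt{T-s}}\dd s\Bigr).
\]
\end{lemma}

\begin{proof}
Write $Y^\pm=\xi^\pm+\lambda k*J^\pm$, so that $\xi^\pm-H^\pm=Y^\pm-J^\pm$. Using the same noise for both neurons bounds the $\mathcal W_1$ distance by $\Delta_T+\lambda\int_0^T\Delta_s\dd s$.

For the total variation, start both neurons at the same point and divide time into intervals of length $1/n$. On each interval, take $\mathrm dB^+=-\mathrm dB^-$ until $Y^+=Y^-$, and $\mathrm dB^+=\mathrm dB^-$ from then on. The relations $Y^+\ge Y^-$ and $J^+\ge J^-$ are preserved. In the first phase this holds because $J^\pm=\cN[U^\pm+Y^\pm]$. In the second it follows from Lemma~\ref{lem:spike}(iii)--(iv). The difference $Z=Y^+-Y^-\ge0$ has drift $-\lambda Z+\lambda(J^+-J^-)$. Its diffusion coefficient is $2\sigma$ in the first phase and $0$ in the second, during which $Z\le\lambda J_T^+/n$.

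The function $\psi(s,z)=\operatorname{erf}\bigl(z/\sqrt{8\sigma^2(T+\eps-s)}\bigr)$ satisfies
\[
\partial_s\psi+2\sigma^2\partial_{zz}\psi=0,\qquad 0\le\partial_z\psi\le C(T-s)^{-1/2},\qquad |\partial_s\psi|\le C\eps^{-3/2}z .
\]
It\^o's formula therefore gives
\[
\E\psi(T,Z_T)\le C\int_0^T\Delta_s(T-s)^{-1/2}\dd s+C_\eps\,\E J_T^+/n.
\]
If $\varphi:\R\to[0,1]$ is Lipschitz and $\eps$ is small enough, then
\[
|\varphi(Y^+_T-J^+_T)-\varphi(Y^-_T-J^-_T)|\le J_T^+-J_T^-+2\psi(T,Z_T).
\]
Take expectations, let $n\to\infty$, and take the supremum over $\varphi$.
\end{proof}

The next lemma bounds the number of additional spikes caused by the input in a short window.

\begin{lemma}[Short windows]\label{lem:window}
Fix $T,K,\tau>0$. Let $[a,c]\subset[\tau,T]$ and $s=c-a$. Let $U,\tilde U$ be inputs bounded by $K$ on $[0,T]$. There is $C=C(T,K,\tau)$ such that:
\begin{enumerate}
\item[(i)] If $U$ is left-continuous at $a$, then
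\[
\Gamma_\pi[U]_c\le\Gamma_\pi[U]_a+C\Bigl(\sup_{[a,c]}(U-U_a)+\sqrt s\Bigr).
\]
\item[(ii)] If $U$ is left-continuous at $c$ and $\tilde U\le U$ outside $(a,c)$, then for $t\in[c,T]$,
\[
\Gamma_\pi[\tilde U]_t\le\Gamma_\pi[U]_t+C\bigl(\E\zeta_0+s^{3/4}\bigr),\qquad \zeta_0=\sup_{a<r<c}\bigl(\tilde U_r-U_c+\sigma(B_r-B_c)\bigr)^+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $s$ is small and that $\pi=\delta_x$ with $x\le2$. Let $\mathcal E$ be the event that $\|\xi-xk\|_T\le s^{-1/4}$ and that $\sigma B$ oscillates by at most $1$ on $[a,c]$. By Lemma~\ref{lem:spike}(i), its complement contributes $O(s)$ to each expected count. If $x<-e^{\lambda T}(K+s^{-1/4})$, there are no spikes on $\mathcal E$. We may thus assume that $\|\xi\|_T\le Cs^{-1/4}$ on $\mathcal E$. Then the increments of $\xi$ and of $\sigma B$ within $[a,c]$ differ by $O(s^{3/4})$.

We prove (ii) first. Put $z=U+\xi$, $\tilde z=\tilde U+\xi$ and $\hat g(t)=e^{\lambda(T-t)}\min(t/\tau,1)$. Let $\zeta=\zeta_0+C_1s^{3/4}$ if the oscillation of $\sigma B$ on $[a,c]$ is at most $1$, and $\zeta=0$ otherwise. Set $J'=\cJ[z+\zeta\hat g]$. For small $s$ we have $\zeta\le2K+2$, so $J'_T\le Cs^{-1/4}$ on $\mathcal E$, with $C$ independent of $C_1$.

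Let $\bar J$ be $J'$ with its values on $(a,c)$ replaced by $J'_c$. On $\mathcal E$, both $k*\bar J-k*J'$ and the oscillation of $k*J'$ over $[a,c]$ are $O(s^{3/4})$, and the former vanishes on $[0,a]$. Since $\hat g\ge1$ on $[\tau,T]$, a large enough $C_1$ gives
\[
(\tilde z+\lambda k*\bar J)_r\le(z+\zeta\hat g+\lambda k*J')_{r'},
\]
where $r'=c$ for $r\in(a,c)$ and $r'=r$ otherwise. By left-continuity, the right-hand side at $r'=c$ is at most $J'_c+1$. Hence $\bar J$ is a supersolution for $\tilde z$, and $\cJ[\tilde z]_t\le J'_t$ on $\mathcal E$ for $t\ge c$.

Adding $\zeta\hat g$ to $\xi$ amounts to adding to $B$ a Cameron--Martin function of norm $C\zeta$ that is constant after time $\tau$. Given the increments of $B$ in $[a,c]$, the variable $\zeta$ is constant. So \eqref{eq:CM}, applied conditionally, yields $\E J'_t\le\Gamma_\pi[U]_t+C\E\zeta$. This proves (ii).

For (i), repeat the argument on $[0,c]$ with $\tilde z=z$, $\zeta_0=\sup_{[a,c]}(U-U_a+\sigma(B-B_a))$, $\bar J_r=J'_{r\wedge a}$ and $r'=r\wedge a$.
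\end{proof}

Let $(S_\ell)$ be the semigroup of $\xi$, and let $\pi_*=N(b/\lambda,\sigma^2/2\lambda)$ be its invariant law. The Gaussian formula for $S_\ell$ gives
\begin{equation}\label{eq:OU}
\sD(\pi S_\ell,\pi'S_\ell)\le Ce^{-\lambda\ell}\,\mathcal W_1(\pi,\pi'),\qquad \ell\ge1 .
\end{equation}

\begin{lemma}[Quiet inputs]\label{lem:quiet}
For $\ell,\eps>0$ there is $K_0$ such that, whenever $U\le-K_0$ on an interval $[t,t+\ell]$,
\[
\Gamma_\pi[U]_{t+\ell}-\Gamma_\pi[U]_t\le\eps,\qquad \sD\bigl(\Pi^\pi_{t+\ell}[U],\Pi^\pi_t[U]S_\ell\bigr)\le2\eps .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spike}(i) and (iv), the number of spikes in the interval is at most $e^{\lambda\ell}(\sup_{[t,t+\ell]}\xi-K_0)^+$. Its mean is at most $\eps$ for large $K_0$, uniformly in $t$. Coupling with the neuron that is not reset after time $t$ costs at most twice this number.
\end{proof}

\section{The Monotone Formulation and Well-Posedness}\label{sec:mono}

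\subsection{Construction of the Markov Process}

For a solution from $\nu$, let $U$ solve $\mathrm dU=-\lambda U\dd t+\sigma_0\dd W+\alpha\dd F$ with $U_0=0$. Put $V=U-\alpha F$. Then
\begin{equation}\label{eq:split}
U=V+\alpha\Gamma_\nu[U],\qquad V_t=\sigma_0W_t-\lambda\int_0^tU_s\dd s .
\end{equation}
The first equation is monotone, and the second adds only a drift to the noise.

For any input $V$, let $\cU_\pi[V]$ be the least solution of $U=V+\alpha\Gamma_\pi[U]$, obtained by iteration from $V$. Put $F_\pi[V]=\Gamma_\pi[\cU_\pi[V]]$. For $\pi$ supported in $(-\infty,2]$, Lemma~\ref{lem:spike}(i) gives $(1-\alpha)F_t\le C_T+\|V\|_t+\lambda\int_0^tF_s\dd s$. This holds for each iterate and for every solution. Therefore
\begin{equation}\label{eq:growth}
F_t+|U_t|\le C_T(1+\|V\|_t),\qquad t\le T .
\end{equation}
The map $F_\pi$ is measurable in $(\pi,V)$ and monotone in $V$. Its value at $t$ depends only on $V|_{[0,t)}$ and is left-continuous in $t$. Induction over the iterates gives the comparison principle
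\begin{equation}\label{eq:comp}
\tilde U\ge V+\alpha\Gamma_\pi[\tilde U]\ \text{ on }[0,t]\quad\Longrightarrow\quad\cU_\pi[V]\le\tilde U\ \text{ on }[0,t].
\end{equation}
We call such a $\tilde U$ a supersolution for $V$. Translating $\xi_0$ by $u$ adds $uk$ to $\xi$, so $F_\pi[V]=F_{\pi+u}[V-uk]$. Write $U=\cU_\nu[V]$, $F=F_\nu[V]$ and $\nu_t=\Pi^\nu_t[U]+U_t$. Then \eqref{eq:flow} and \eqref{eq:comp} give
\begin{equation}\label{eq:restart}
F_{t+s}=F_t+F_{\nu_t}[V^t]_s,\qquad\text{where } V^t=V_{t+\cdot}+\alpha F_t-U_tk .
\end{equation}

By \eqref{eq:growth} and Girsanov's theorem, the equation
\begin{equation}\label{eq:sde}
V_t=u+\sigma_0W_t-\lambda\int_0^t\cU_\pi[V]_s\dd s
\end{equation}
has a weak solution, unique in law. We let $\bP_\nu$ be its law for $\pi=\nu$ and $u=0$. If $\pi+u=\nu$, then $V-uk$ has law $\bP_\nu$, so \eqref{eq:sde} describes the same process $(\nu_t)$. Under $\bP_\nu$, the path $V^t$ solves \eqref{eq:sde} with data $(\nu_t,0)$ and noise $W_{t+\cdot}-W_t$. Hence $(\nu_t)$ is a time-homogeneous Markov process with respect to the filtration of $V$.

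Let $\bQ^u$ be the law of $u+\sigma_0\beta$ for a Brownian motion $\beta$, and write $\bQ=\bQ^0$. For each $T$ there are $C$ and $\kappa\in(0,1/2]$ such that
\begin{equation}\label{eq:PQ}
\bP_\nu(A)\le C\,\bQ(A)^\kappa\qquad\text{for all }\nu\in\cP\text{ and }A\in\sigma(V_s:s\le T).
\end{equation}
Indeed, $\|V\|_T\le C(1+\|W\|_T)$ under $\bP_\nu$. The Girsanov density, stopped when $|V|$ reaches $r$, has second moment at most $e^{C(1+r^2)}$. So $\bP_\nu(A)\le e^{C(1+r^2)}\bQ(A)^{1/2}+Ce^{-cr^2}$, and we take $r^2$ to be a small multiple of $\log(1/\bQ(A))$.

\subsection{Physical Solutions -- Proof of Theorem \ref{thm:wp}}

Let $V$ be continuous and $F=F_\nu[V]$. Suppose that \eqref{eq:phys} fails for some $t$ and $y$. It fails automatically for any $y\in(1,F_{t+}-F_t)$, so we may assume $\alpha y<1$. Let $G=F$ on $[0,t]$ and $G=F_t+y$ afterwards. By dominated convergence,
\[
\lim_{s\downarrow0}\Gamma_\nu[V+\alpha G]_{t+s}\le F_t+\nu_t([1-\alpha y,1])<F_t+y.
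\]
Thus $V+\alpha G$ is a supersolution slightly beyond $t$. This gives $F_{t+}\le F_t+y$, a contradiction. So $\bP_\nu$ is physical.

Now let $\nu$ be supported in $(-\infty,1-\eps_0]$. Take any physical solution, with $U$ and $V$ as in \eqref{eq:split}. Let $U^\eps$, $F^\eps$ and $J^\eps$ correspond to the least solution for the path $t\mapsto V_t+\eps t$. We claim that $U\le U^\eps$.

By \eqref{eq:phys}, $F_{0+}=0$. Hence $U\le\eps_0/2$ near time $0$, and Gaussian tails give $F_t=o(t)$. So the claim holds near $0$. Suppose that it holds on $[0,t]$ for some $t>0$. Then $F_t\le F^\eps_t$, and so $U_t\le U^\eps_t-\eps t$. Assume that $U_{t+}\ge U^\eps_{t+}$, and define $y$ by $U_t+\alpha y=U^\eps_{t+}-\eps t/2$. Then $0<y<F_{t+}-F_t$. We have $J^\eps\ge J$ on $[0,t]$, and a neuron with $X_t+\alpha y\ge1$ satisfies
\[
U^\eps_{t+}+\xi_t+\lambda(k*J^\eps)_t\ge X_t+J_t+\alpha y+\eps t/2>J_t+1 .
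\]
For such a neuron, $J^\eps_{t+}\ge J_t+1$. By \eqref{eq:phys}, $F^\eps_{t+}\ge F_t+y$. This gives $U^\eps_{t+}\ge U_t+\alpha y+\eps t$, contradicting the definition of $y$. Therefore $U_{t+}<U^\eps_{t+}$, and the inequality extends beyond $t$. Together with left-continuity, this proves the claim.

It follows that $F_\nu[V]\le F\le F^\eps$. By \eqref{eq:growth} and Girsanov's theorem, the law of $V$ is equivalent to $\bQ$ on bounded intervals. By \eqref{eq:CM}, $\E_\bQ[F^\eps_t-F_\nu[V]_t]\le C\eps$. Letting $\eps\downarrow0$ gives $F=F_\nu[V]$ almost surely. Thus $V$ solves \eqref{eq:sde} and has law $\bP_\nu$. \qed

\subsection{Moment Bounds and Loss of Memory for a Given Input}

Consider \eqref{eq:sde} with $|u|\le1$ and $\pi+u=\nu\in\cP$. Put
\[
O_t=\int_0^te^{-\lambda(t-s)}\dd W_s,\qquad O^*_t=\sup_{s\le t}e^{-\lambda(t-s)}O_s^+,\qquad q_t=\int_{[0,t)}e^{-\lambda(t-s)}\dd F_s .
\]
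Then $U=uk+\sigma_0O+\alpha q$, and $q_t$ is the mean of $H_t$. With $q^*$ defined like $O^*$, Lemma~\ref{lem:spike}(ii) gives $q^*_t\le C+\sigma_0O^*_t+\alpha q^*_t$. Since $\alpha<1$, we obtain, uniformly in time,
\begin{equation}\label{eq:q}
q_t\le C(1+O_t^*),\qquad U_t\le\sigma_0O_t+C(1+O^*_t).
\end{equation}
Next, $|x|\le2-x$ on $(-\infty,1]$, and the mean of $X_t$ is $U_t+\E\xi_t-q_t$. Therefore
\begin{equation}\label{eq:lyap}
m(\nu_t)\le e^{-\lambda t}m(\nu)+C(1+|O_t|+O_t^*),\qquad \E_\nu m(\nu_t)\le e^{-\lambda t}m(\nu)+C_0 .
\end{equation}

\begin{lemma}[Loss of memory]\label{lem:forget}
There are an integer $L\ge2$ and a measurable function $\chi$ of $U|_{[0,L]}$, with values in $\{1/8,2\}$, such that
\[
\sD(\Pi^{\pi_1}_L[U],\Pi^{\pi_2}_L[U])\le\chi(U)\,\sD(\pi_1,\pi_2)
\]
for all $\pi_1,\pi_2$ supported in $(-\infty,2]$. Moreover, $\E\chi(U)\le1/4$ for every solution of \eqref{eq:sde} as above.
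\end{lemma}

\begin{proof}
Suppose that $U\le-K_0$ on $[t,t+\ell]\subset[0,L]$, and let $y\ne y'$ be at most $2$. By \eqref{eq:init}, \eqref{eq:OU} and Lemma~\ref{lem:quiet},
\[
\sD(\Pi^{\delta_y}_{t+\ell}[U],\Pi^{\delta_{y'}}_{t+\ell}[U])\le Ce^{-\lambda\ell}\mathsf c(y,y')+4\eps\le\mathsf c(y,y')/16
\]
for suitable $\ell$, $\eps$ and $K_0$, since $\mathsf c(y,y')\ge1$. By \eqref{eq:flow} and \eqref{eq:init}, the distance at time $L$ is at most $\mathsf c(y,y')/8$. Now integrate over an optimal coupling of $\pi_1$ and $\pi_2$. We may thus take $\chi=1/8$ if such an interval exists with integer $t$, and $\chi=2$ otherwise.

By \eqref{eq:q}, it suffices that $O^*_t\le1$ and $O\le-K_1$ on $[t,t+\ell]$, for a large $K_1$. This event has positive probability for the stationary Ornstein--Uhlenbeck process. By ergodicity of that process, for large $L$ it occurs within $[0,L]$ with probability at least $15/16$.
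\end{proof}

\section{Sensitivity to Perturbations near a Blow-up}\label{sec:sens}

Fix an integer $T\ge2$. All estimates in this section are uniform in $\nu\in\cP$ and $|u|\le1$. We drop the subscript $\nu$ and consider the monotone functional
\[
\Phi(V)=\Phi^T_\nu(V)=V_T+F[V]_T+\int_0^T\frac{F[V]_s}{\sqrt{T-s}}\dd s ,
\]
which satisfies $|\Phi(V)|\le C(1+\|V\|_T)$. For $f\ge0$, define the maximal function
\[
M^r_f(V)=\sup_{0<\delta\le r}\frac{\Phi(V+\delta f)-\Phi(V-\delta f)}{\delta}.
\]
Let $g_\tau(t)=\min(t/\tau,1)$. Under $\bQ^u$ we can write $V=V^\perp+yg_\tau$, where $y=V_\tau-V_0$ is Gaussian and independent of $V^\perp$. Applying \eqref{eq:HL} on each unit interval of $y$, and summing against the Gaussian density, gives
\begin{equation}\label{eq:Mg}
\bQ^u(M^1_{g_\tau}>x)\le C_\tau/x .
\end{equation}

\subsection{The Effect of a Steep Rise in the Noise}

For a window $[a,c]$, set
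\[
\mathfrak s(V)=\E\sup_{a\le r\le c}\bigl(V_r-V_c+\sigma(B_r-B_c)\bigr),
\]
where the expectation is over $B$. This quantity is small if $V$ rises steeply at the end of the window.

\begin{lemma}[A steep rise erases the window]\label{lem:sweep}
Fix $K,\tau>0$ and let $[a,c]\subset[\tau,T-\tau]$. Let $V,\tilde V$ be continuous, bounded by $K$, and equal outside $(a,c)$. There is $C=C(T,K,\tau)$ such that
\[
C\bigl(\mathfrak s(\tilde V)+(c-a)^{3/4}\bigr)\le\rho\le1\quad\Longrightarrow\quad\Phi(\tilde V)\le\Phi(V+\rho g_\tau)+C\rho .
\]
\end{lemma}

\begin{proof}
Let $U^*=\cU[V+\rho g_\tau]$ and $F^*=\Gamma[U^*]$. Define $G=F^*$ on $[0,a]$, and $G_t=F^*_{t\vee c}+\rho/\alpha$ for $t>a$. The input $\tilde U=\tilde V+\alpha G$ satisfies $\tilde U\le U^*$ outside $(a,c)$, while $\tilde U_r=U^*_c+\tilde V_r-\tilde V_c$ inside. By Lemma~\ref{lem:window}(ii), $\Gamma[\tilde U]_t\le F^*_t+\rho/\alpha$ for $t\ge c$. Since $\Gamma[\tilde U]$ is non-decreasing, it follows that $\Gamma[\tilde U]\le G$ on $[0,T]$. Hence $F[\tilde V]\le G$ by \eqref{eq:comp}. Insert this into $\Phi$. The window contributes $O(c-a)$, because it is bounded away from $T$.
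\end{proof}

\begin{lemma}[No blow-up near a fixed time]\label{lem:end}
For each $\eta>0$, we have $\bQ(F_T-F_{T-s}\ge\eta)\to0$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Let $a=T-s\ge1$. Work on the event that $\|V\|_T\le K$ and $V$ oscillates by at most $s^{1/3}$ on $[a,T]$. Put $\rho=C_1s^{1/3}$, $U^*=\cU[V+\rho g_1]$ and $F^*=\Gamma[U^*]$. Let $G=F^*$ on $[0,a]$ and $G=F^*_a+\rho/\alpha$ on $(a,T]$. The input $V+\alpha G$ is at most $U^*$ on $[0,a]$ and equals $U^*_a+V-V_a$ afterwards. By Lemma~\ref{lem:window}(i), it is a supersolution if $C_1=C_1(K)$ is large and $s$ is small. So $F_T\le F_a^*+\rho/\alpha$. By \eqref{eq:CM}, $\E_\bQ[F^*_a-F_a]\le C\rho$. Let $s\downarrow0$, and then $K\to\infty$.
\end{proof}

\subsection{The Maximal Estimate}

For dyadic $h$, let $I_{h,i}=[ih,(i+1)h]$. Let $f_{h,i}$ equal $1$ on $[ih,(i+2)h]$, vanish outside $[(i-1)h,(i+3)h]$, and be linear on the two remaining cells. Note that $\sum_if_{h,i}\le3$. Write $M_{h,i}=M^{\sqrt h}_{f_{h,i}}$. We call $(h,i)$ \emph{$\eta$-active} for $V$ if
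\[
\hat F_{(i+2)h}-\hat F_{(i-1)h}\ge\eta,\qquad\text{where }\hat F=F[V]+\ind_{(1,\infty)}.
\]
The added indicator lets us treat the fixed time $1$ together with the blow-up times. At each scale, at most $3(F_T+1)/\eta$ indices with $(i+2)h\le T$ are active.

\begin{proposition}[Perturbations near a blow-up are forgotten]\label{prop:key}
Fix $\tau,\eta,\eps>0$. Let $\mathcal B_h$ be the set of paths for which some $\eta$-active $(h,i)$ with $I_{h,i}\subset[2\tau,T-2\tau]$ has $M_{h,i}>\eps$. Then $\bQ^u(\mathcal B_h)\to0$ as $h=4^{-n}\to0$, uniformly in $\nu$ and $u$.
\end{proposition}

\begin{proof}
Let $R$ be a constant, to be fixed in Step 2, that depends only on $\sigma_0$. Let $K$ be large and $\gamma$ small, and put $\mathcal K=\{\|V\|_T\le K,\ M^1_{g_\tau}\le K\}$. Choose $\Lambda$ so that
\[
\E\sup_{t\ge0}(\sigma B_t-\Lambda t)+\E\Bigl(\sigma\sup_{t\le5}B_t+3R+1-\Lambda\Bigr)^+\le\gamma .
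\]
Let $\mathcal O_{h,i}$ be the event that $V$ oscillates by at most $R\sqrt h$ on $[(i-1)h,(i+3)h]$. Let $\mathcal S_{h,i}$ be the event of a steep rise in the following cell:
\[
\bigl|V_{(i+3)h+t}-V_{(i+3)h}-\Lambda t/\sqrt h\bigr|\le\gamma\sqrt h\qquad\text{for }0\le t\le h .
\]
By scaling, its probability $p>0$ does not depend on $(h,i)$.

\medskip\noindent\underline{Step 1: one scale.} We show that, for all small $h$,
\begin{equation}\label{eq:onescale}
\sum_i\bQ^u\bigl((h,i)\text{ active},\ \mathcal O_{h,i},\ \mathcal S_{h,i},\ \mathcal K,\ M_{h,i}>\eps\bigr)\le\frac{C_K\,p\,\gamma}{\eps\eta}.
\end{equation}
The sum is over those $i$ for which $[a,c]:=[(i-1)h,(i+4)h]$ lies in $[\tau,T-\tau]$, and $C_K$ does not depend on $\gamma$.

Write $f=f_{h,i}$ and $V=V^\perp+yf$, where
\[
y=\tfrac12\bigl(V_{ih}-V_{(i-1)h}\bigr)-\tfrac12\bigl(V_{(i+3)h}-V_{(i+2)h}\bigr).
\]
Then $y\sim N(0,\sigma_0^2h/2)$ is independent of $V^\perp$. The event $\mathcal S_{h,i}$ depends only on $V^\perp$, and $|y|\le R\sqrt h$ on $\mathcal O_{h,i}$.

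Fix $V^\perp$, and suppose that the line $V^\perp+\R f$ contains a path $V^0\in\mathcal O_{h,i}\cap\mathcal S_{h,i}\cap\mathcal K$. Put $V^\pm=V^\perp\pm(R+1)\sqrt h\,f$. Each of $V^0$ and $V^+$ oscillates by at most $(3R+1)\sqrt h$ on $[(i-1)h,(i+3)h]$. By the choice of $\Lambda$, both have $\mathfrak s\le3\gamma\sqrt h$. Take $\rho=C_K\gamma\sqrt h$ and $h$ so small that $(5h)^{3/4}\le\gamma\sqrt h$. Apply Lemma~\ref{lem:sweep} with $(\tilde V,V)=(V^+,V^0)$, and again with $(\tilde V,V)=(V^0-\rho g_\tau,V^--\rho g_\tau)$. Since $V^0\in\mathcal K$, this gives
\[
\Phi(V^+)-\Phi(V^-)\le\Phi(V^0+\rho g_\tau)-\Phi(V^0-\rho g_\tau)+2C\rho\le C_K\gamma\sqrt h .
\]
The density of $y$ is at most $C/\sqrt h$. By \eqref{eq:HL}, the conditional probability that $|y|\le R\sqrt h$ and $M_{h,i}>\eps$ is therefore at most $C_K\gamma/\eps$.

Increasing $y$ leaves $F_{(i-1)h}$ unchanged and does not decrease $F_{(i+2)h}$. So, if $(h,i)$ is active for some $y\le R\sqrt h$, then it is active for $y=R\sqrt h$. Call the latter event $\mathcal A^\perp$. It is independent of $y$ and of $\mathcal S_{h,i}$, and
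\[
\bQ^u(\mathcal A^\perp)\,\bQ^u(y\ge R\sqrt h)\le\bQ^u((h,i)\text{ active}).
\]
The second factor is a positive constant. Thus the $i$-th term of \eqref{eq:onescale} is at most $C_Kp\gamma\eps^{-1}\bQ^u((h,i)\text{ active})$. Summing over $i$ proves \eqref{eq:onescale}.

\medskip\noindent\underline{Step 2: many scales have small oscillation.} Now let $h=4^{-n}$, and put $h_j=2^{-j}$ for $n<j\le2n$. For a cell $I_{h,i}\subset[2\tau,T-2\tau]$, let $I_{h_j,i_j}$ be the cell of length $h_j$ containing it. The intervals $\mathcal I_j=[(i_j-1)h_j,(i_j+3)h_j]$ are nested.

Let $\sqrt{h_j}\,a_j$ be the sum of the oscillations of $V$ over the components of $\mathcal I_j\setminus\mathcal I_{j+1}$, where $\mathcal I_{2n+1}=\emptyset$. The $a_j$ are independent, and $\E e^{a_j}$ is bounded. Hence there is $C_1$ with $\bQ^u(\sum_ja_j>C_1n)\le8^{-n}$. Also,
\[
\sum_jh_j^{-1/2}\operatorname{osc}_{\mathcal I_j}V\le\sum_j\sum_{l\ge j}2^{-(l-j)/2}a_l\le4\sum_la_l .
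\]
Set $R=8C_1$. There are at most $T4^n$ cells. So, outside an event of probability $T2^{-n}$, every cell has at least $n/2$ scales $j$ at which $\mathcal O_{h_j,i_j}$ holds.

\medskip\noindent\underline{Step 3: many scales have a steep rise.} Let $N_i$ be the number of scales $j$ at which $\mathcal O_{h_j,i_j}\cap\mathcal S_{h_j,i_j}$ holds. The cells $[(i_j+3)h_j,(i_j+4)h_j]$ are disjoint and move to the right as $j$ decreases. They all lie after $(i+2)h$, at which time it is known whether $(h,i)$ is active. The event $\mathcal O_{h_j,i_j}$ is known at time $(i_j+3)h_j$. Therefore
\[
\sum_j\ind_{\mathcal O_{h_j,i_j}}\bigl(\ind_{\mathcal S_{h_j,i_j}}-p\bigr)
\]
is a sum of martingale differences, with variance at most $pn$ given the path up to $(i+2)h$. Apply Chebyshev's inequality and sum over the active $i$. Outside a further event of probability $C/(\eta pn)$, every active $(h,i)$ has $N_i\ge pn/4$.

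\medskip\noindent\underline{Step 4: conclusion.} If $(h,i)$ is active, then so is each $(h_j,i_j)$. Also, $f_{h,i}\le f_{h_j,i_j}$, so $M_{h,i}\le M_{h_j,i_j}$. On $\mathcal B_h\cap\mathcal K$, outside the two exceptional events, at least $pn/4$ of the events in \eqref{eq:onescale} thus occur among the $n$ scales. Markov's inequality gives, for large $n$,
\[
\bQ^u(\mathcal B_h)\le\bQ^u(\mathcal K^c)+T2^{-n}+\frac{C}{\eta pn}+\frac{4C_K\gamma}{\eps\eta}.
\]
Let $n\to\infty$, then $\gamma\to0$, and finally $K\to\infty$, using \eqref{eq:Mg}.
\end{proof}

\section{Ergodicity}\label{sec:erg}

Fix $L$ as in Lemma~\ref{lem:forget}. Let $\kappa$ be the exponent in \eqref{eq:PQ} for $T=L+1$, and put $\theta=\kappa/16$. From now on, $\Phi=\Phi^L_\nu$.

\subsection{Regularity of the State}

A perturbation that is present at time $0$ is not a Cameron--Martin shift, and its effect depends on the initial state. We measure this effect as follows. For $h_0=4^{-n}$ with $n\ge1$, let $f^0$ be the restriction of $f_{h_0,0}$ to $[0,\infty)$, and define
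\[
\fm(\nu)=\E_\nu\Bigl[\bigl(M^{\sqrt{h_0}}_{f^0}\bigr)^{8\theta}\Bigr]\in[0,\infty].
\]

\begin{lemma}[Typical states are regular]\label{lem:regular}
As $h_0\to0$, we have $\sup_{\nu\in\cP}\sup_{t\ge1}\E_\nu\fm(\nu_t)\to0$.
\end{lemma}

\begin{proof}
By the Markov property, it is enough to consider $t=1$. By \eqref{eq:restart}, adding $\delta f^0$ to $V^1$ amounts to adding $\delta f_{h_0,i}\ind_{[1,\infty)}$ to $V$, where $ih_0=1$. The resulting increments of $\Phi^L_{\nu_1}$ and $\Phi^{L+1}_\nu$ are equal. By monotonicity,
\[
\E_\nu\fm(\nu_1)\le\E_\nu\bigl[M_{h_0,i}^{8\theta}\bigr],
\]
where $M_{h_0,i}$ refers to $\Phi_\nu^{L+1}$. The pair $(h_0,i)$ is always $1$-active. So Proposition~\ref{prop:key} and \eqref{eq:PQ} show that $M_{h_0,i}\to0$ in probability, uniformly in $\nu$. Finally, $M_{h_0,i}\le M^1_{g_{1/2}}$, and $\bP_\nu(M^1_{g_{1/2}}>x)\le Cx^{-\kappa}$ by \eqref{eq:Mg}. As $8\theta<\kappa$, this gives uniform integrability.
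\end{proof}

\subsection{The Generalized Coupling}

\begin{proposition}[One-step contraction]\label{prop:step}
There is $K_*\ge1$, independent of $h_0$, with the following property. For each $h_0$ there are $\delta_0,C>0$ such that, whenever $\delta=\varrho(\nu,\nu')\in(0,\delta_0]$, one can construct a random state $\tilde\nu_L$ under $\bP_\nu$ satisfying
\begin{align}
\bigl\|\operatorname{Law}(\tilde\nu_L)-\bP_{\nu'}(\nu_L\in\cdot)\bigr\|_{\mathrm{TV}}&\le C\delta^{4\theta}(1+\fm(\nu)),\label{eq:tv}\\
\E_\nu\,\varrho(\nu_L,\tilde\nu_L)^{2\theta}&\le3^{-2\theta}\bigl(1+K_*\fm(\nu)\bigr)\delta^{2\theta}.\label{eq:contr}
\end{align}
\end{proposition}

\begin{proof}
Let $u$ attain the minimum in $\varrho(\nu,\nu')$. Put $\pi'=\nu'-u$ and $\Gamma^\Delta=\Gamma_{\pi'}-\Gamma_\nu$. By \eqref{eq:init}, $|u+\alpha\Gamma^\Delta[\tilde U]|\le\delta$ for every input $\tilde U$. Let $V$ have law $\bP_\nu$, and set $U=\cU_\nu[V]$ and $F=F_\nu[V]$. We write $\fm=\fm(\nu)$ and $g=g_{h_0/2}$. The parameters $K,\eps,\eta,\tau,h,\delta_0$ below will be chosen in this order. They depend on $h_0$ but not on $\nu$ or $\nu'$, and $h$ is a power of $1/4$ with $h\le\tau\le h_0/2$.

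\medskip\noindent\underline{Step 1: the control.} We define a continuous, piecewise linear process $D$ and set
\[
V'=V+u-D,\qquad U'=\cU_{\pi'}[V'],\qquad\tilde\nu_L=\Pi^{\pi'}_L[U']+U'_L .
\]
On $I_{h,i}$, the process $D$ moves linearly from $d_{i-1}$ to $d_i$, where $d_{-1}=0$ and $d_i=u+\alpha\Gamma^\Delta[U']_{ih}$. As $d_i$ depends only on $U'|_{[0,ih)}$, this determines $D$ recursively as an adapted process. We have $|D|\le\delta$ and $|\dot D|\le2\delta/h$. For any input $\tilde U$,
\begin{equation}\label{eq:resid}
V'+\alpha\Gamma_{\pi'}[\tilde U]=V+r[\tilde U]+\alpha\Gamma_\nu[\tilde U],\qquad r[\tilde U]:=u+\alpha\Gamma^\Delta[\tilde U]-D,
\end{equation}
and $|r[\tilde U]|\le2\delta$.

Let $f\ge0$ be continuous, and put $U^\pm=\cU_\nu[V\pm\delta f]$. Suppose that, on every cell $I_{h,i}\subset[0,L]$,
\begin{equation}\label{eq:track}
|r[\tilde U]|\le\delta f\quad\text{whenever }\tilde U\in\{U',U'\wedge U^+\}\text{ and }\tilde U=U'\text{ on }[0,ih].
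\end{equation}
We claim that $U^-\le U'\le U^+$ on $[0,L]$. By \eqref{eq:resid}, $U'$ is a $\nu$-supersolution for $V-\delta f$, which gives the lower bound. The upper bound holds at time $0$, since $r[U']_0=u$. Suppose that it holds on $[0,ih]$, and take $\tilde U=U'\wedge U^+$. On $[0,(i+1)h]$, the left-hand side of \eqref{eq:resid} is at most $U'$ by monotonicity, and the right-hand side is at most $U^+$ by \eqref{eq:track}. So $\tilde U$ is a $\pi'$-supersolution for $V'$, and $U'\le\tilde U\le U^+$ there. The claim follows by induction.

Condition \eqref{eq:track} always holds for $\bar f=3f^0+7g$, since $2\le\bar f\le10$. Denote the corresponding solutions by $\bar U^\pm$ and their spike counts by $\bar F^\pm$. Set
\[
A_0=\frac{\Phi(V+3\delta f^0)-\Phi(V-3\delta f^0)}{\delta},\qquad A_1=\frac{\Phi(V+\delta\bar f)-\Phi(V-\delta\bar f)}{\delta}-A_0 .
\]
If $3\delta\le\sqrt{h_0}$, then $\E_\nu A_0^{8\theta}\le C\fm$, with $C$ independent of $h_0$. By \eqref{eq:CM}, $\E_\bQ A_1\le C_{h_0}$. Using \eqref{eq:PQ}, we get
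\begin{equation}\label{eq:A}
\E_\nu A_1^{4\theta}\le C_{h_0},\qquad\bP_\nu(A_0+A_1>\delta^{-1/2})\le C_{h_0}\delta^{4\theta}(1+\fm).
\end{equation}

\medskip\noindent\underline{Step 2: the change of measure.} We have
\[
\mathrm dV'=\sigma_0\dd W-\lambda U'\dd t+v\dd t,\qquad v=\lambda(U'-U)-\dot D .
\]
The drift $v$ grows at most linearly in $\|V\|_t$. Under the Girsanov measure $\bP'$ that removes it, $V'$ solves \eqref{eq:sde} with data $(\pi',u)$. So $\tilde\nu_L$ has law $\bP_{\nu'}(\nu_L\in\cdot)$ under $\bP'$. Stopping the density when $\int v^2$ reaches a level $x\le1$ gives
\[
\|\bP_\nu-\bP'\|_{\mathrm{TV}}\le\bP_\nu\Bigl(\int_0^Lv^2\dd t>x\Bigr)+C\sqrt x .
\]
Now $|U'-U|\le\bar U^+-\bar U^-\le C(1+\|V\|_L)$, and $\int_0^L(\bar U^+-\bar U^-)\dd t\le C\delta(1+A_0+A_1)$. On the event $\{\|V\|_L\le\delta^{-1/8},\ A_0+A_1\le\delta^{-1/2}\}$, we thus have $\int_0^Lv^2\dd t\le C_h\delta^{3/8}$. Since $4\theta\le3/16$, it follows from \eqref{eq:A} that
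\begin{equation}\label{eq:tv2}
\|\bP_\nu-\bP'\|_{\mathrm{TV}}\le C_h\delta^{4\theta}(1+\fm).
\end{equation}
This proves \eqref{eq:tv}.

\medskip\noindent\underline{Step 3: a sharper comparison.} Let $\cG=\cG_0\cap\{A_0+A_1\le\delta^{-1/2}\}$, where $\cG_0$ is the event that
\[
\|V\|_L\le K,\qquad\max_i\operatorname{osc}_{I_{h,i}}V\le\eta,\qquad F_L-F_{L-4\tau}<\eta/2 .
\]
Define
\[
S=\bigl\{i:I_{h,i}\subset[h_0,L],\ \bar F^+_{(i+1)h}-\bar F^-_{ih}\ge\eta\bigr\},\qquad f_S=\sum_{i\in S}f_{h,i}.
\]
We take $f=3f^0+\eps g+2f_S$ on $\cG$, and $f=\bar f$ otherwise. In both cases $f\le\bar f$, provided that $\eps\le1$. The comparison in Step 1 is pathwise, so it does not matter that $f$ is anticipating.

Let us check \eqref{eq:track} on $\cG$. It holds on $[0,2h_0]$, where $f\ge2$. It also holds on $I_{h,i}$ if $i\in S$ or $i-1\in S$, for the same reason. Consider any other cell. Both inputs $\tilde U$ in \eqref{eq:track} are left-continuous and lie between $\bar U^-$ and $\bar U^+$. For $j\in\{i-1,i\}$, we therefore have $\tilde U-\tilde U_{jh}\le2\eta+20\delta$ on $I_{h,j}$. The signed measure $\pi'-\nu$ has total mass at most $2\delta$ in absolute value. By Lemma~\ref{lem:window}(i), applied to Dirac initial laws, the oscillation of $\Gamma^\Delta[\tilde U]$ over these two cells is at most
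\[
C_{K,h_0}\bigl(\eta+\delta+\sqrt h\bigr)\delta\le\eps\delta ,
\]
once $\eta$, $h$ and $\delta_0$ are small. On $I_{h,i}$, the process $D$ is a convex combination of the values of $u+\alpha\Gamma^\Delta[\tilde U]$ at $(i-1)h$ and $ih$. Hence $|r[\tilde U]|\le\eps\delta\le\delta f$ there.

Thus $U$ and $U'$ both lie between $U^-$ and $U^+$. Set
\[
A_2=\frac{\Phi(V+\delta f)-\Phi(V-\delta f)}{\delta}-A_0\in[0,A_1].
\]
Compare each of $U$ and $U'$ with $U^+$ by Lemma~\ref{lem:ordered}, and change the initial law by Lemma~\ref{lem:forget}. Since $|U_L-U_L'|\le U^+_L-U^-_L\le\delta(A_0+A_2)$, we obtain
\begin{equation}\label{eq:err}
\varrho(\nu_L,\tilde\nu_L)\le|U_L-U'_L|+\sD\bigl(\Pi_L^\nu[U],\Pi_L^{\pi'}[U']\bigr)\le\bigl(\chi(U')+C_L(A_0+A_2)\bigr)\delta ,
\end{equation}
where $C_L$ does not depend on $h_0$.

\medskip\noindent\underline{Step 4: the term $A_2$ is small.} On $\cG$ we have $\bar F^+_L-\bar F^-_L\le\sqrt\delta$ and $\int_0^L(\bar F^+-\bar F^-)\dd t\le\sqrt{L\delta}$. Both functions are non-decreasing. For small $\delta_0$, it follows that
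\[
\bar F^+_L\le\bar F^-_L+\eta/4,\qquad\bar F^+_t\le\bar F^-_{t+h}+\eta/4\quad\text{for }t\le L-h .
\]
This has two consequences. First, $\bar F^+_L-\bar F^-_{L-3\tau}\le F_L-F_{L-4\tau}+\eta/2<\eta$, so all cells of $S$ lie in $[2\tau,L-2\tau]$. Secondly, every $i\in S$ is $(\eta/2)$-active for every path between $V-\delta\bar f$ and $V+\delta\bar f$. Such a path has at most $N=N(K,\eta)$ active indices.

Let $\mathcal B_h$ be the set in Proposition~\ref{prop:key}, with $T=L$ and parameters $(\tau,\eta/2,\eps/N)$. Put $V^+=V+\delta(3f^0+\eps g)$. We pass from $V^+$ to $V+\delta f$ by adding the terms $2\delta f_{h,i}$, $i\in S$, one at a time. Assume that $2\delta\le\sqrt h$. If none of the intermediate paths lies in $\mathcal B_h$, then each addition increases $\Phi$ by at most $2\delta\eps/N$. In that case $\Phi(V+\delta f)-\Phi(V^+)\le2\eps\delta$.

For a deterministic set $S'$ of indices, let $\mathcal C_{S'}$ be the set of paths having at most $N$ active indices, among which are all those of $S'$. Any path belongs to at most $2^N$ of these sets. Under $\bQ$, the path $V^++2\delta f_{S'}$ is a shift of $V+3\delta$ by a Cameron--Martin function of norm at most $C_h\delta$. Its law is thus within $C_h\delta$ of $\bQ^{3\delta}$ in total variation. For fixed $h$ there are finitely many sets $S'$, so
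\begin{align*}
\bQ\bigl(\cG,\ \text{some intermediate path is in }\mathcal B_h\bigr)&\le\sum_{S'}\bQ\bigl(V^++2\delta f_{S'}\in\mathcal B_h\cap\mathcal C_{S'}\bigr)\\
&\le2^N\bQ^{3\delta}(\mathcal B_h)+C_h\delta .
\end{align*}
Next, \eqref{eq:CM} gives $\E_\bQ[\Phi(V^+)-\Phi(V+3\delta f^0)]\le C_{h_0}\eps\delta$. The same two estimates hold for the downward perturbation. Hence
\[
\bQ\bigl(\cG,\ A_2>4\eps+\sqrt\eps\bigr)\le C_{h_0}\sqrt\eps+2^{N+1}\sup_{|u'|\le1}\bQ^{u'}(\mathcal B_h)+C_h\delta .
\]

Now choose $K$ large, $\eps$ small, and $\eta$ as required in Step 3. Then choose $\tau$ by Lemma~\ref{lem:end}, then $h$ by Proposition~\ref{prop:key} and the continuity of $V$, and finally $\delta_0$. This makes both $\bQ(\cG_0^c)$ and the last display as small as we like. By \eqref{eq:PQ} and \eqref{eq:A}, for any given $\eps'>0$ we can therefore arrange that
\[
\bP_\nu(A_2>\eps')\le\eps'+C_{h_0}\delta^{4\theta}(1+\fm).
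\]
Since $A_2\le A_1$, the Cauchy--Schwarz inequality and \eqref{eq:A} give $\E_\nu A_2^{2\theta}\le\eps''(1+\fm)$, where $\eps''$ is arbitrarily small.

\medskip\noindent\underline{Step 5: conclusion.} By Lemma~\ref{lem:forget} under $\bP'$, Jensen's inequality and \eqref{eq:tv2}, we have $\E_\nu\chi(U')^{2\theta}\le4^{-2\theta}+\eps''(1+\fm)$ for small $\delta_0$. Also, $\E_\nu A_0^{2\theta}\le C\fm^{1/4}$. As $2\theta\le1$, the bound \eqref{eq:err} yields
\[
\delta^{-2\theta}\,\E_\nu\varrho(\nu_L,\tilde\nu_L)^{2\theta}\le4^{-2\theta}+C\fm^{1/4}+C\eps''(1+\fm),
\]
with $C$ independent of $h_0$. Taking $\eps''$ small and applying Young's inequality to $\fm^{1/4}$ proves \eqref{eq:contr}.
\end{proof}

\subsection{Exponential Mixing -- Proof of Theorem \ref{thm:main}}

We follow the argument of the weak Harris theorem \cite{HMS}. We give the details because our cost function is not symmetric. All couplings below can be chosen measurably in the initial states.

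Let $w=(1+K_*\fm)^{1/2}$. By Lemma~\ref{lem:regular}, we can fix $h_0$ such that $\E_\nu w(\nu_t)^2\le(3/2)^{2\theta}$ for all $\nu$ and all $t\ge1$. For $\delta_*\le\delta_0\wedge1$, define
\[
d(\nu,\nu')=1\wedge\bigl(w(\nu)\,(\varrho(\nu,\nu')/\delta_*)^\theta\bigr),
\]
with $d=1$ if $w(\nu)=\infty$. Note that $d\ge1\wedge\varrho^\theta\ge1\wedge\mathcal W_1$.

\medskip\noindent\underline{Contraction of nearby states.} Suppose that $d(\nu,\nu')<1$, so that $\delta=\varrho(\nu,\nu')<\delta_*$. If $\delta=0$, use the identical coupling. Otherwise, Proposition~\ref{prop:step} and the Cauchy--Schwarz inequality give $\E\,d(\nu_L,\tilde\nu_L)\le2^{-\theta}d(\nu,\nu')$. The distance in \eqref{eq:tv} is at most
\[
1\wedge C\delta^{4\theta}w(\nu)^2\le C\delta^{2\theta}w(\nu)\le C\delta_*^{2\theta}d(\nu,\nu').
\]
Couple $\tilde\nu_L$ maximally with a state $\nu'_L$ having the correct law. For small $\delta_*$, we obtain a true coupling with
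\begin{equation}\label{eq:dcontr}
\E\,d(\nu_L,\nu'_L)\le\rho_1\,d(\nu,\nu'),\qquad\rho_1<1 .
\end{equation}
When $d=1$, no coupling can increase $d$. By iteration, \eqref{eq:dcontr} therefore holds with $L$ replaced by any positive multiple of $L$.

\medskip\noindent\underline{Bringing two states together.} Suppose that $m(\nu)+m(\nu')\le8C_0$, with $C_0$ from \eqref{eq:lyap}. Let $N$ be a multiple of $L$ with $e^{-\lambda N}\le1/2$. Realize the two solutions with the same $W$, by gluing their laws along $W$. Consider the event
\[
\mathcal Q=\{O_1^*\le1,\ O\le-K_1\text{ on }[1,N]\}.
\]
Given $N$ and $\eps$, take $K_1$ so large that, by \eqref{eq:q}, Lemma~\ref{lem:quiet} applies to both inputs on $[1,N]$. On $\mathcal Q$, the laws $\Pi_1$ have bounded first moments, and $q_1$ is bounded. Hence both systems satisfy
\begin{equation}\label{eq:gauss}
\sD(\Pi_N,\pi_*)\le Ce^{-\lambda N}+2\eps,\qquad q_N\le Ce^{-\lambda N}+\eps .
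\end{equation}
Since $U_N-U'_N=\alpha(q_N-q_N')$, we can choose $N$ and $\eps$ so that $\varrho(\nu_N,\nu'_N)\le8^{-1/\theta}\delta_*$ on $\mathcal Q$.

With a probability $2p_0>0$ that depends only on $W$, the conditions in $\mathcal Q$ hold up to time $N-1$, and $O_{N-1}$ is so negative that $\mathcal Q$ has conditional probability at least $3/4$. By the Markov property of the first solution, $w(\nu_N)\le4$ also has conditional probability at least $3/4$. Thus $d(\nu_N,\nu_N')\le1/2$ with probability at least $p_0$.

\medskip\noindent\underline{Exponential decay.} Put $\Sigma=m(\nu)+m(\nu')$ and $\tilde d=(d\,(1+\beta\Sigma))^{1/2}$. By \eqref{eq:lyap}, after time $N$ the mean of $\Sigma$ is at most $\Sigma/2+2C_0$, for any coupling. By the Cauchy--Schwarz inequality, $(\E\,\tilde d(\nu_N,\nu'_N))^2$ is at most $\tilde d(\nu,\nu')^2$ times
\[
\rho_1(1+2\beta C_0),\qquad(1-p_0/2)(1+2\beta C_0),\qquad\text{or}\qquad\frac{1+6\beta C_0}{1+8\beta C_0}.
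\]
These correspond to the cases $d<1$; $d=1$ and $\Sigma\le8C_0$; and $d=1$ and $\Sigma>8C_0$. For small $\beta>0$, all three factors are below $1$. Iterating, we find $\rho_2<1$ and couplings such that
\begin{equation}\label{eq:decay}
\E\bigl[1\wedge\varrho(\nu_{nN},\nu'_{nN})^\theta\bigr]\le C\rho_2^n\sqrt{1+m(\nu)+m(\nu')} .
\end{equation}
Write $P_t\phi(\nu)=\E_\nu\phi(\nu_t)$. The Markov property and \eqref{eq:lyap} extend \eqref{eq:decay} to
\begin{equation}\label{eq:mix}
|P_t\phi(\nu)-P_t\phi(\nu')|\le Ce^{-ct}\sqrt{1+m(\nu)+m(\nu')},\qquad t\ge0 .
\end{equation}
Take $\nu'=\nu_s$ and average. The laws of $\nu_t$ are then Cauchy in the bounded Lipschitz metric over the Polish space $\cP$. They converge at the stated rate to a measure $\mu$ that does not depend on $\nu$. By Fatou's lemma, $\int m\dd\mu\le C_0$.

\medskip\noindent\underline{Invariance.} This requires an argument, since we have not proved the Feller property. Apply \eqref{eq:decay} with $\nu'=\nu_N$ and glue the couplings. This gives random states $\nu^{(n)}$, distributed as $\nu_{nN}$, for which $\sum_n\varrho(\nu^{(n)},\nu^{(n+1)})<\infty$ almost surely. They converge in $\mathcal W_1$ to a state $\nu^{(\infty)}$ with law $\mu$. By lower semicontinuity, $\varrho(\nu^{(n)},\nu^{(\infty)})\to0$. The variables $w(\nu^{(n)})$, $n\ge1$, are bounded in $L^2$, so $d(\nu^{(n)},\nu^{(\infty)})\to0$ in probability. By \eqref{eq:dcontr}, the law of $\nu_{nN+L}$ converges to $\mu P_L$. Hence $\mu P_L=\mu$.

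For any $s\ge0$, we then have $\mu P_s=\mu P_{nL+s}\to\mu$ as $n\to\infty$, so $\mu$ is invariant. If $\mu'$ is also invariant, then $\int\phi\dd\mu'=\int P_t\phi\dd\mu'\to\int\phi\dd\mu$ by dominated convergence. Thus $\mu'=\mu$. \qed

\subsection{Firing Statistics -- Proofs of Corollary \ref{cor:lln} and Proposition \ref{prop:blowup}}

\begin{proof}[Proof of Corollary \ref{cor:lln}]
By Theorem~\ref{thm:main}, \eqref{eq:lyap} and the Markov property, the time average of $\phi(\nu_s)-\int\phi\dd\mu$ over $[0,t]$ has second moment $O(1/t)$. The Borel--Cantelli lemma gives almost sure convergence along $t=n^2$, and boundedness of $\phi$ extends this to all $t$. The pathwise bound in \eqref{eq:lyap} shows that $m(\nu_t)=o(t)$ and that the time averages of $m(\nu_s)^2$ remain bounded. By truncation, the convergence extends to $\phi(\nu)=\langle\nu,x\rangle$. It remains to divide the identity
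\[
(1-\alpha)F_t=\langle\nu,x\rangle-\langle\nu_t,x\rangle+\int_0^t\bigl(b-\lambda\langle\nu_s,x\rangle\bigr)\dd s+\sigma_0W_t
\]
by $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Let $s=\sigma/\sqrt{2\lambda}\le\alpha/4$ and $E_t=\langle\nu_t,e^{(x-1)/s}\rangle\le1$. On an interval where $F$ is continuous, every spike takes the potential from $1$ to $0$. Conditioning on $(W,F)$, It\^o's formula gives
\[
e^{\sigma_0W_t/s}\,\mathrm d\bigl(e^{-\sigma_0W_t/s}E_t\bigr)\ge\Bigl(\frac{\alpha E_t}{s}-1\Bigr)\mathrm dF_t-CE_t\dd t .
\]
Therefore, as long as $E\ge1/4$,
\begin{equation}\label{eq:logE}
\log E_t\ge\log E_{t'}+\sigma_0(W_t-W_{t'})/s-C(t-t'),\qquad t\ge t' .
\end{equation}

Fix $R$, let $m(\nu)\le R$, and put $u_*=1-s-b/\lambda$. For $Y\sim\pi_*$, a Gaussian computation gives
\[
\E\bigl[e^{(Y+u_*-1)/s};\,Y+u_*<1\bigr]=\tfrac12e^{-1/2}>0.3 .
\]
Let $\eps$ be small. As in \eqref{eq:gauss}, there are $N$, $K_2$ and an event of positive probability, depending only on $W$, on which $\sD(\Pi_N,\pi_*)\le\eps$ and $-K_2\le U_N<u_*$. Require in addition that, on $[N,N+t_1]$, the path $W-W_N$ stays within $\eps$ of the line rising from $0$ to $\Lambda$. Here $\Lambda$ is large and $t_1\le1$ is small.

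Suppose that $F$ is continuous on $[N,N+t_1]$. Then $U$ first reaches $u_*$ at a time $t'\le N+t_1/2$. Counting only the neurons that have not fired since time $N$, we get $E_{t'}\ge0.29$, provided that $\eps$ and $t_1$ are small. By \eqref{eq:logE}, $E$ stays above $1/4$ until time $N+t_1$, and it then exceeds $1$ if $\Lambda$ is large. This is impossible. So $F$ jumps in $[N,N+1]$ with a probability that is bounded below on $\{m\le R\}$.

By \eqref{eq:lyap} and the ergodicity of $O$, for large $R$ the process returns to $\{m\le R\}$ infinitely often along the multiples of $N+2$. The conditional Borel--Cantelli lemma gives the first assertion. Under $\bP_\mu$ the process is stationary and ergodic, and the jumps of $F$ can be read from those of $\langle\nu_t,x\rangle$. The number of jumps of size at least $\eta$ in $[0,1]$ is at most $F_{1+}/\eta$, and it has positive mean for small $\eta$. Birkhoff's theorem completes the proof.
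\end{proof}

\end{document}
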